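\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\BF}{{\mathbb F}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CQ}{{\mathcal Q}}
\newcommand{\fL}{{\mathfrak L}}
\newcommand{\Gal}{{\mathrm{Gal}}}
\newcommand{\Reg}{{\mathrm{Reg}}}
\newcommand{\tor}{{\mathrm{tor}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\leg}[2]{\Bigl(\frac{#1}{#2}\Bigr)}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\theoremstyle{plain}
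\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The mean value of the Birch--Swinnerton-Dyer exact formula over quadratic twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G40, 11G05, 11F67, 11N37.}

\begin{abstract}
We prove the analogue of the Gauss--Siegel mean value theorem for the quadratic twists of an arbitrary elliptic curve over $\BQ$. Consider the product of the regulator and the order of the Tate--Shafarevich group, as given by the Birch--Swinnerton-Dyer exact formula. Its sum over the twists of analytic rank one up to $X$ is asymptotic to a constant times $X^{3/2}(\log X)^{\kappa}$. The exponent $\kappa$ is $1/4$, $3/8$, $3/4$ or $5/8$, according to the field of $2$-division points. For the twists of analytic rank zero, the sum has order of magnitude $X^{3/2}(\log X)^{\kappa-1}$.
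\end{abstract}

\maketitle

\section{Introduction}

Let $E/\BQ$ be an elliptic curve, and let $r(E)$ be the order of vanishing of its complex $L$-series $L(E,s)$ at $s=1$. Denote by $c_\infty(E)$ the volume of $E(\BR)$ for a N\'eron differential, and by $c_\ell(E)$ the Tamagawa factor at a prime $\ell$. When $r=r(E)\le1$, put
\[
\CB(E)=\frac{L^{(r)}(E,1)\,|E(\BQ)_\tor|^2}{c_\infty(E)\prod_\ell c_\ell(E)} .
\]
In this case $E(\BQ)$ has rank $r$ and $\Sha(E)$ is finite, by Gross--Zagier \cite{GZ} and Kolyvagin \cite{Kol}. The exact formula of Birch and Swinnerton-Dyer reads
\begin{equation}\label{bsd}
\CB(E)=|\Sha(E)|\cdot\Reg(E),
\end{equation}
where $\Reg(E)=1$ in rank zero. A proof of \eqref{bsd} for every $E$ with $r(E)\le 1$ is given in the recent preprint \cite{OA1}. Moreover, the work of Smith \cite{Smith} and the $2$-converse theorem of \cite{OA2} show that the quadratic twists of analytic rank $0$ and $1$ each have density $1/2$. See also Burungale--Tian \cite{BT} for rank zero.

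It is natural to ask next how large the invariants in \eqref{bsd} are in a family of twists. For quadratic forms, the corresponding question was answered by Gauss and Siegel \cite{Siegel}: the sum of the class number times the regulator, over positive discriminants up to $X$, is asymptotic to a constant times $X^{3/2}$. For elliptic curves the Tamagawa factors intervene. Their product is unbounded in the family, and Zhai \cite{Zhai} showed that its growth is reflected in the $2$-adic valuation of the central $L$-value. To reach \eqref{bsd}, one has to divide it out.

Throughout, $d$ is a square-free integer of either sign, and $E^{(d)}$ is the twist of $E$ by $\BQ(\sqrt d)$. Define
\[
\kappa_E=
\begin{cases}
1/4 & \text{if } [\BQ(E[2]):\BQ]=1;\\
3/8 & \text{if } [\BQ(E[2]):\BQ]=2;\\
3/4 & \text{if } [\BQ(E[2]):\BQ]=3;\\
5/8 & \text{if } [\BQ(E[2]):\BQ]=6.
\end{cases}
\]
Our main result is the following.

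\begin{thm}\label{ThmOne}
For every elliptic curve $E$ over $\BQ$, we have
\[
\sum_{\substack{|d|\le X\\ r(E^{(d)})=1}}\CB(E^{(d)})\sim C_E\,X^{3/2}(\log X)^{\kappa_E}\qquad(X\to\infty),
\]
where $C_E>0$ is given by \eqref{constant}.
\end{thm}

\begin{thm}\label{ThmZero}
For every elliptic curve $E$ over $\BQ$ and all large $X$, we have
\[
\sum_{\substack{|d|\le X\\ r(E^{(d)})=0}}\CB(E^{(d)})\asymp X^{3/2}(\log X)^{\kappa_E-1}.
\]
\end{thm}

Both theorems are unconditional, and their proofs use none of the preprints above. The formula \eqref{bsd} enters only in the following restatement.

\begin{cor}\label{CorSha}
Granting the theorem \eqref{bsd} of \cite{OA1}, every elliptic curve $E$ over $\BQ$ satisfies
\begin{align*}
\sum_{\substack{|d|\le X\\ r(E^{(d)})\le1}}|\Sha(E^{(d)})|\,\Reg(E^{(d)})&\sim C_E\,X^{3/2}(\log X)^{\kappa_E},\\
\sum_{\substack{|d|\le X\\ r(E^{(d)})=0}}|\Sha(E^{(d)})|&\asymp X^{3/2}(\log X)^{\kappa_E-1}.
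\end{align*}
\end{cor}

Predictions for such averages were made by Delaunay \cite{Del} and Delaunay--Roblot \cite{DR}. Le Boudec \cite[\S1.2]{LB}, leaving the Tamagawa factors aside, proposed an analogue of the Gauss--Siegel theorem with main term of order $X^{3/2}\log X$. Corollary \ref{CorSha} gives the corrected power of the logarithm.

Without the Tamagawa factors, the mean value of $L'(E^{(d)},1)$ goes back to Bump--Friedberg--Hoffstein \cite{BFH}, Murty--Murty \cite{MM} and Iwaniec \cite{Iw}. Such mean values can be computed over the multiples of an integer up to a small power of $X$. Hoffstein--Luo \cite{HL} combined this with positivity and a sieve. Radziwi\l\l--Soundararajan \cite{RS} brought in the Tamagawa factors, and proved a one-sided central limit theorem for the analytic order of $\Sha$. Theorem \ref{ThmZero} follows from the same circle of ideas.

An asymptotic formula needs more. Each prime factor of $d$, however large, changes $\CB(E^{(d)})$ by a factor $1$, $1/2$ or $1/4$. So one must show that the $L$-values do not correlate with the largest prime factors of $d$, and a sieve cannot see these. We divide the Dirichlet series for $L'(E^{(d)},1)$ just before its natural length. In the long initial part we obtain cancellation by varying one small prime factor of $d$, in the manner of Daboussi and K\'atai \cite{Katai}. The $d$ with no such factor are removed by positivity. In the final part the derivative supplies a small weight, and a nearly sharp second moment suffices.

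A sharp second moment was obtained by Li \cite{Li} for forms of level one. We prove the upper bound we need at every level. The proof uses Li's idea of enlarging the family by squares of primes, and the Dirichlet series of Soundararajan--Young \cite{SY}.

\begin{remark}
Theorem \ref{ThmWeighted} below allows any weight between $0$ and $1$ that is defined by Frobenius elements and has positive mean. For example, it applies to the twists whose prime factors all lie in a given Chebotarev set, which is the kind of family studied in \cite{Zhai}.
\end{remark}

\begin{remark}
We do not obtain an asymptotic formula in rank zero. There the main term is smaller by a factor $\log X$, and our bound for the final part of the series exceeds it. Nor do we separate $|\Sha|$ from the regulator in rank one.
\end{remark}

\section{The local factors}

Write $E$ as $y^2=x^3+a_4x+a_6$ with $a_4,a_6\in\BZ$, so that $E^{(d)}$ is $y^2=x^3+a_4d^2x+a_6d^3$. Fix a positive multiple $R$ of $24(4a_4^3+27a_6^2)$. Every $d$ is uniquely $d_1m$, where $d_1\mid R$ has either sign and $m>0$ is prime to $R$. By a \emph{class} we mean a choice of $d_1$ together with a set
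\[
\CA=\{m>0 \text{ square-free}: m\equiv a \bmod R\},\qquad (a,R)=1 .
\]
There are finitely many classes. Implied constants may depend on $E$, $R$, $\varepsilon$, and on the fixed weights $h$ and $W$ introduced later. The letter $C$ denotes a constant which may change from line to line, and $\tau$ is the divisor function.

Write $L(E,s)=\sum\lambda(n)n^{1/2-s}$, so that $|\lambda(n)|\le\tau(n)$. From now on the variables $n,n_1,n_2$ run over positive integers prime to $R$. For any integer $k\ne0$, put
\[
\CL(s,k)=\sum_n\lambda(n)\leg kn n^{-1/2-s}.
\]
By modularity this function is entire, with polynomial growth in vertical strips. Its Euler product shows that
\begin{equation}\label{imprim}
|\CL(s,kb^2)|\le\tau(b)^2|\CL(s,k)|\qquad(\Re s\ge0).
\end{equation}
Finally, put $h_E(m)=\prod_{q\mid m}|E(\BF_q)[2]|^{-1}$. By the Chebotarev density theorem, the mean of $h_E(q)$ over the primes is $\kappa_E$.

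\begin{lem}\label{local}
Fix a class, and let $d=d_1m$ with $m\in\CA$.
\begin{enumerate}
\item The root number $(-1)^\rho$ of $E^{(d)}$, with $\rho\in\{0,1\}$, depends only on the class. Both values of $\rho$ occur among the classes.
\item There are a constant $\gamma>0$ and a product $L_R(s)$ of Euler factors at the primes dividing $R$, both depending only on the class, with the following property. If $H(s)=\Gamma(1+s)L_R(s)$ and $Q=\gamma m$, then
\[
\Lambda(s):=Q^s\Gamma(1+s)L(E^{(d)},1+s)=Q^sH(s)\CL(s,d)=(-1)^\rho\Lambda(-s).
\]
The function $L_R(s)$ and its reciprocal are bounded for $\Re s\ge-1/4$, and $L_R(0)>0$.
\item The number $\fL(m):=L^{(\rho)}(E^{(d)},1)$ is non-negative.
\item There is a constant $b_\CA>0$ such that $\CB(E^{(d)})=b_\CA\sqrt m\,h_E(m)\fL(m)$ for all but finitely many $m\in\CA$ with $\fL(m)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $p\mid R$, the ratio of two elements of $\CA$ is the square of a $p$-adic unit. The corresponding models therefore differ over $\BZ_p$ by a unit scaling, and all local invariants at $p$ are constant on the class.

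At a prime $q\nmid R$ the model is minimal. If $q\nmid m$, the reduction is good. If $q\mid m$, it has type $I_0^*$, with conductor exponent $2$, root number $(\frac{-1}{q})$ and Tamagawa factor $|E(\BF_q)[2]|$. This proves (2) and the first assertion of (1). The classes $(d_1,a)=(1,1)$ and $(-1,-1)$ have opposite root numbers, by the usual twisting formula.

The same remarks show that $\sqrt m\,c_\infty(E^{(d)})$ is constant on the class. By Northcott's theorem, $E$ has only finitely many torsion points of degree at most $2$. Hence $|E^{(d)}(\BQ)_\tor|=|E(\BQ)[2]|$ for all but finitely many $d$, and (4) follows.

For $\rho=0$, assertion (3) is a theorem of Guo \cite{Guo}. For $\rho=1$, by \cite{FH} there is a Heegner field for $E^{(d)}$ whose associated twist has non-zero, and hence positive, central value. The Gross--Zagier formula then gives $\fL(m)\ge0$.
\end{proof}

Let $\Xi(w)$ be the symmetric square $L$-function of $E$, in the unitary normalisation and with the Euler factors at the primes dividing $R$ removed. Then
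\[
\sum_n\lambda(n^2)n^{-w}=\Xi(w)\prod_{p\nmid R}(1-p^{-2w}).
\]
We use the following standard facts (\cite{GJ}, \cite[Chapter 5]{IK}). The function $\Xi$ is entire, has polynomial growth in vertical strips, and satisfies $\Xi(1)>0$. Moreover
\begin{equation}\label{edge}
\Xi(w),\quad \Xi(w)^{-1},\quad \zeta(w)^{-1}\ \ll\ (1+|\Im w|)^\varepsilon\qquad(\Re w\ge1).
\end{equation}
For $m$ prime to $R$, we set
\[
g(m)=\prod_{p\mid m}\Bigl(\sum_{j\ge0}\frac{\lambda(p^{2j})}{p^j}\Bigr)^{-1}
=\prod_{p\mid m}\frac{(p+1)^2-p\lambda(p)^2}{p(p+1)},\qquad
G_\CA=L_R(0)\,\Xi(1)\prod_{p\nmid R}(1-p^{-2}).
\]
These numbers are positive, and $g(p)=1+O(1/p)$.

\section{Results from Poisson summation}

This section provides a mean square formula for smooth sums of $\lambda(n)(\frac mn)$, and deduces the second moment bound from it.

\subsection{Gauss sums}
For odd $n$, let $\epsilon_n$ be $1$ or $i$ according as $n\equiv1$ or $3\bmod 4$. Define $G_k(n)$ by
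\[
\epsilon_nG_k(n)=\sum_{b\bmod n}\leg bn e^{2\pi ikb/n}.
\]
By \cite[Lemma 2.3]{Sound}, $G_k(n)$ is multiplicative in $n$. We have $G_0(n)=\varphi(n)$ if $n$ is a square, and $G_0(n)=0$ otherwise. If $p^j\,\|\,k$, then $G_k(p^i)=0$ for $i\ge j+2$. When $j=0$, we have $G_k(p)=(\frac kp)\sqrt p$. When $j=1$, we have $G_k(p)=0$ and $G_k(p^2)=-p$.

For a Schwartz function $\Phi$ and $(n,2r)=1$, Poisson summation gives
\begin{equation}\label{poisson}
\sum_{m\equiv c\bmod r}\leg mn\Phi\Bigl(\frac mM\Bigr)=\frac M{rn}\,\epsilon_n\leg rn\sum_{k\in\BZ}e^{2\pi ikc\bar n/r}G_k(n)\widehat\Phi\Bigl(\frac{kM}{rn}\Bigr),
\end{equation}
where $n\bar n\equiv1\bmod r$. For non-zero integers $k,l_1,l_2$, put
\[
Z_{k,l_1,l_2}(\alpha,\beta)=\sum_{n_1,n_2}\frac{\lambda(n_1)\lambda(n_2)}{n_1^{1+\alpha}n_2^{1+\beta}}\leg{l_1}{n_1}\leg{l_2}{n_2}G_k(n_1n_2).
\]
Let $b(k)^2$ be the largest square dividing $k$.

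\begin{lem}\label{Zlemma}
We have $Z_{k,l_1,l_2}(\alpha,\beta)=\CL(\alpha,kl_1)\CL(\beta,kl_2)\,U(\alpha,\beta)$, where $U$ is holomorphic for $\Re\alpha,\Re\beta>0$.
\begin{enumerate}
\item If $0<\sigma\le1/2$ and $\Re\alpha,\Re\beta\ge\sigma$, then $U\ll\sigma^{-C}\tau(b(k))^C$.
\item If $l_1=l_2=\pm1$, then $U$ extends continuously to $\Re\alpha,\Re\beta\ge0$, and there
\[
U\ll\tau(b(k))^C(\log3|k|)^\varepsilon(1+|\alpha|+|\beta|).
\]
\end{enumerate}
\end{lem}

\begin{proof}
We compute the Euler factors $U_p$ for $p\nmid R$. Suppose first that $p\nmid k$. Put $x=(\frac{kl_1}p)p^{-1/2-\alpha}$, $y=(\frac{kl_2}p)p^{-1/2-\beta}$ and $\lambda=\lambda(p)$. Then
\begin{align*}
U_p&=(1+\lambda x+\lambda y)(1-\lambda x+x^2)(1-\lambda y+y^2)\\
&=1-(\lambda^2-1)(x^2+y^2)-\lambda^2xy+O(p^{-3/2}).
\end{align*}
If $p\,\|\,k$, then $U_p=1+O(p^{-1-2\sigma})$, where $\sigma=0$ is allowed. If $p^j\,\|\,k$ with $j\ge2$, the trivial bound $|G_k(p^i)|\le p^i$ gives $U_p\ll j^4$. This proves (1).

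In case (2), multiply $U$ by $\zeta(1+\alpha+\beta)\Xi(1+\alpha+\beta)\Xi(1+2\alpha)\Xi(1+2\beta)$. The Euler factors of the product are $1+O(p^{-3/2})$ for $p\nmid kR$, are $1+O(1/p)$ for $p\,\|\,k$, and are $O(j^4)$ for $p^j\,\|\,k$ with $j\ge2$. Now apply \eqref{edge}.
\end{proof}

\subsection{A mean square formula}
Let $y\ge1$ and $t\in\BR$. We say that $F$ has \emph{type} $(y,t)$ if it is holomorphic for $0<\Re s\le3$ and satisfies there
\[
|F(s)|\le y^{\Re s}\,e^{-|\Im s-t|}\,|s-it|^{-1}.
\]
For such $F$ and $m\in\BZ$, put
\[
V_F(n)=\frac1{2\pi i}\int_{(3)}F(s)n^{-s}\,ds,\qquad P_F(m)=\sum_n\frac{\lambda(n)}{\sqrt n}\leg mn V_F(n).
\]

\begin{lem}\label{meansquare}
Let $F$ have type $(y,t)$, let $M>0$, and put $k_0=y^2/M$. Then
\[
\sum_{m\in\BZ}e^{-\pi m^2/M^2}P_F(l_1m)\overline{P_F(l_2m)}=M\Delta(l_1,l_2)+\CE(l_1,l_2),
\]
where
\[
\Delta(l_1,l_2)=\sum_{n_1n_2=\square}\frac{\lambda(n_1)\lambda(n_2)}{\sqrt{n_1n_2}}\leg{l_1}{n_1}\leg{l_2}{n_2}\frac{\varphi(n_1n_2)}{n_1n_2}V_F(n_1)\overline{V_F(n_2)}
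\]
and
\begin{multline*}
\CE(l_1,l_2)\ll My^{2\sigma-1}\sum_\pm\sum_{k\ne0}\min\Bigl\{\Bigl(\frac{k_0}{|k|}\Bigr)^{3/4},\Bigl(\frac{k_0}{|k|}\Bigr)^2\Bigr\}\\
\times\int_{\BR^3}\bigl|Z_{k,\pm l_1,\pm l_2}(\sigma+iu_1-iv,\sigma+iu_2-iv)\bigr|\,e^{-|u_1-t|-|u_2+t|-|v|/2}\,du_1\,du_2\,dv .
\end{multline*}
Here the two signs agree and $\sigma\in(0,1/2]$ is arbitrary. If $l_1=l_2=1$, we may also take $\sigma=0$.
\end{lem}

\begin{proof}
Apply \eqref{poisson} with $r=1$ and $n=n_1n_2$. The term $k=0$ is $M\Delta$. For $k\neq0$, write $\epsilon_n=\frac{1+i}2+\frac{1-i}2(\frac{-1}n)$, and use
\[
e^{-\pi x^2}=\frac1{4\pi i}\int_{(c)}\pi^{-w/2}\Gamma(w/2)\,|x|^{-w}\,dw,\qquad c\in\{3/4,\,2\}.
\]
The $k$-th term becomes a bounded linear combination of the two integrals
\[
M\iiint\pi^{-w/2}\Gamma(w/2)(|k|M)^{-w}F(s_1)\overline{F(\bar s_2)}\,Z_{k,\pm l_1,\pm l_2}\bigl(\tfrac12+s_1-w,\tfrac12+s_2-w\bigr)\,ds_1\,ds_2\,dw,
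\]
taken over $\Re w=c$ and $\Re s_1=\Re s_2=3$. By Lemma \ref{Zlemma}, we may move $s_1$ and $s_2$ to real part $c-\frac12+\sigma$, which is at least $1/4$. The powers of $M$, $|k|$ and $y$ then combine to $My^{2\sigma-1}(k_0/|k|)^c$. We choose the better value of $c$ for each $k$.
\end{proof}

\subsection{The second moment}

\begin{prop}\label{second}
For $X\ge1$, $0\le\sigma\le1$ and $t\in\BR$, we have
\[
\sum_{0<|k|\le X}|\CL(\sigma+it,k)|^2\ll X(\log3X)^{1+\varepsilon}(1+|t|)^{10}.
\]
\end{prop}

\begin{proof}
The function $\CL(s,k)(1+s)^{-5}$ is bounded for $\Re s\ge0$. Its squared modulus is therefore at most the Poisson integral of its boundary values, and we may assume that $\sigma=0$. Write $T=1+|t|$. For $0<\eta\le1/2$, let $\CM$ be the least constant such that
\[
\sum_{0<|k|\le X}|\CL(it,k)|^2\le\CM X^{1+\eta}T^{10}\qquad\text{for all $X\geq1$ and all $t$}.
\]
We shall show that $\CM\ll\eta^{-1-4\varepsilon}$. The proposition then follows on taking $\eta=1/\log(9X)$.

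\emph{Reduction to the sums $P_F$.} Let $d=d_1m$ lie in a fixed class, with $X<|d|\le2X$ and $X\ge1/2$. The functional equation gives
\[
\Lambda(it)=I+(-1)^\rho\bar I,\qquad I=\frac1{2\pi i}\int_{(3)}\Lambda(s)\frac{e^{(s-it)^2}}{s-it}\,ds .
\]
Hence $|\CL(it,d)|\ll|P_{F_Q}(d)|$, where
\[
F_Q(s)=Q^{s-it}\,\frac{H(s)}{\Gamma(1+it)}\,\frac{e^{(s-it)^2}}{s-it}.
\]
The parameter $Q$ lies in an interval $[Q_0,2Q_0]$ with $Q_0\asymp X$. To remove its dependence on $d$, we apply the inequality
\[
\sup_{[Q_0,2Q_0]}|f|^2\ll\int_{Q_0}^{2Q_0}\bigl(|f(Q)|^2+|Qf'(Q)|^2\bigr)\frac{dQ}Q
\]
to $f(Q)=P_{F_Q}(d)$. By Stirling's formula, $F_Q$ and $(s-it)F_Q$ are bounded multiples of functions of type $(y,t)$, with $y=2XT$. It thus suffices to estimate
\[
\Sigma=\sum_{\substack{|d|\le2X\\ d\text{ square-free}}}|P_F(d)|^2
\]
for all $F$ of this type.

Heath-Brown's large sieve \cite[Corollary 2]{HB} states that
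\[
\sum_\chi\Bigl|\sum_{n\le N}c_n\chi(n)\Bigr|^2\ll(DN)^\varepsilon(D+N)\sum_{n_1n_2=\square}|c_{n_1}c_{n_2}|,
\]
where $\chi$ runs over the real primitive characters of conductor at most $D$. It gives $\Sigma\ll_\eta y^{1+\eta}$. Together with \eqref{imprim}, this shows that $\CM$ is finite. All implied constants below are independent of $\eta$.

\emph{A larger family.} Let $P\ge2T$ be large, and put $M=XP^2$, so that $k_0\le X$. We apply Lemma \ref{meansquare} with $l_1=l_2=1$ and $\sigma=0$.

The term $\Delta$ is the integral of $F(s_1)\overline{F(\bar s_2)}$ against a Dirichlet series with Euler factors
\[
1+\lambda(p^2)(p^{-1-2s_1}+p^{-1-2s_2})+\lambda(p)^2p^{-1-s_1-s_2}+O(p^{-2}).
\]
This series is $\zeta(1+s_1+s_2)\Xi(1+s_1+s_2)\Xi(1+2s_1)\Xi(1+2s_2)$ times a bounded function. Integrating along $\Re s_1=\Re s_2=1/\log3y$, we obtain $\Delta\ll T(\log3y)^{1+\varepsilon}$.

For the term $\CE$, note that \eqref{imprim} and the definition of $\CM$ give
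\[
\sum_{0<|k|\le N}\tau(b(k))^C|\CL(iu,k)|^2\ll\CM N^{1+\eta}(1+|u|)^{10}.
\]
Using Lemma \ref{Zlemma}(2) and the Cauchy--Schwarz inequality, and summing dyadically over $k$, we find that $\CE\ll y\,\CM X^\eta(\log3X)^\varepsilon T^{11}$. Therefore every $F$ of type $(y,t)$ satisfies
\begin{equation}\label{enlarged}
\sum_{|m|\le8M}|P_F(m)|^2\ll \Omega:=XP^2T(\log3y)^{1+\varepsilon}+\CM X^{1+\eta}T^{12}(\log3X)^\varepsilon .
\end{equation}

\emph{Conclusion.} For a prime $p\in(P,2P]$, we have
\[
P_F(d)=P_F(dp^2)+\sum_{j\ge1}\frac{\lambda(p^j)}{p^{j/2}}\leg dp^{j}P_{p^{-js}F}(dp^2),
\]
and each $p^{-js}F$ again has type $(y,t)$. By \eqref{enlarged} and Minkowski's inequality, the terms with $j\ge1$ contribute $O(\Omega/P)$ to $\Sigma$. The integers $dp^2$ are distinct as $d$ and $p$ vary. Averaging over $p$ therefore gives $\Sigma\ll\Omega\,(\log P)/P$.

Take $P=C_1T^4(\log3X)^{2\varepsilon}$, with $C_1$ a large constant. Then
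\[
\Sigma\ll C_1^2XT^6(\log3X)^{1+4\varepsilon}+C_1^{-1/2}\CM X^{1+\eta}T^{10}.
\]
Now sum over the classes and the dyadic ranges, and restore the square factors by \eqref{imprim}. We obtain $\CM\ll C_1^2\eta^{-1-4\varepsilon}+C_1^{-1/2}\CM$. Since $\CM$ is finite, the last term can be absorbed when $C_1$ is large enough.
\end{proof}

\section{Sieve bound}

We now fix a class, and a non-zero smooth function $W\ge0$ with compact support in $(0,\infty)$. We first separate the main term of $\fL(m)$, and then estimate the mean of $\fL(m)$ against multiplicative weights up to a constant factor.

For \emph{every} positive integer $m$ and $j=0,1,2$, define
\[
I_j(m;y)=\frac1{2\pi i}\int_{(3)}H(s)\CL(s,d_1m)\,y^s\,\frac{ds}{s^j}=\sum_n\frac{\lambda(n)}{\sqrt n}\leg{d_1m}nV_j\Bigl(\frac ny\Bigr).
\]
Each $V_j$ is smooth, decays rapidly at infinity, and is $O(\log(2/x))$ for $x\le1$. The functions $x^iV_0^{(i)}(x)$ are bounded and decay rapidly at infinity. Write $K=I_0$. Moving the contour to $\Re s=0$ and using Proposition \ref{second}, we get, uniformly in $y$,
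\begin{equation}\label{Knorm}
\sum_{m\le X}|K(m;y)|^2\ll X(\log3X)^{1+\varepsilon}.
\end{equation}

For $m\in\CA$, the functional equation gives $\fL(m)=2I_{\rho+1}(m;Q)$, where $Q=\gamma m$. Since $y\,\partial_yI_j=I_{j-1}$, Taylor's formula in the variable $\log y$ yields
\begin{equation}\label{taylor}
\fL(m)=S_Y(m)+2\int_Y^{Q}\Bigl(\log\frac Qy\Bigr)^\rho K(m;y)\,\frac{dy}y,
\end{equation}
where
\[
S_Y(m)=\begin{cases}2I_1(m;Y)&\text{if }\rho=0;\\ 2I_2(m;Y)+2\log(Q/Y)\,I_1(m;Y)&\text{if }\rho=1.\end{cases}
\]
A superscript $\square$ will denote the contribution of the terms in which $n$ is a square.

\begin{lem}\label{squares}
Put $\psi(m)=\prod_{p\mid m}(1+Cp^{-3/4})$ for a suitable constant $C$. Then $K^\square(m;y)\ll\psi(m)y^{-1/8}$ for all $m\ge1$. If $m\in\CA$, $m\asymp X$ and $1\le Y\le X$, then
\[
S_Y^\square(m)=2G_\CA\,g(m)\bigl((\log X)^\rho+O(\rho\log\log X)\bigr)+O\bigl(\psi(m)Y^{-1/8}\log X\bigr).
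\]
\end{lem}

\begin{proof}
The square terms of $\CL(s,d_1m)$ sum to $D(s)=\sum_{(n,m)=1}\lambda(n^2)n^{-1-2s}$. This function is holomorphic for $\Re s\ge-1/8$, and is $O(\psi(m)(1+|s|)^C)$ there. We have $H(0)D(0)=G_\CA\,g(m)$. The logarithmic derivative of $HD$ at $0$ is $O(1+\sum_{p\mid m}p^{-1}\log p)$, which is $O(\log\log X)$ for $m\asymp X$. Now move the contours to $\Re s=-1/8$.
\end{proof}

Note that $\psi(m)\ll m^\varepsilon$, and that $\psi^2$ has bounded mean value. The next proposition is a version of the classical first moment (compare \cite{Iw}, \cite{RS}).

\begin{prop}\label{typeI}
Let $Y=X^{1/4}$. There is a constant $\theta>0$ such that, for all square-free $e\le X^\theta$ prime to $R$,
\[
\sum_{m\in\CA,\ e\mid m}W(m/X)\bigl(\fL(m)-S_Y^\square(m)\bigr)\ll X^{1-2\theta}.
\]
\end{prop}

\begin{proof}
We detect square-free $m$ by $\sum_{b^2\mid m}\mu(b)$. For each $b\ll\sqrt X$ prime to $R$, put $v=\mathrm{lcm}(e,b^2)$ and $m=vm'$. Then $m'$ runs over a residue class modulo $R$.

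If $n$ is not a square, the sum of $(\frac{m'}n)$ over any segment of this class is $O(n)$. By partial summation, $S_Y-S_Y^\square$ therefore contributes $O(X^{1/2+\varepsilon}Y^{3/2})=O(X^{7/8+\varepsilon})$.

It remains to treat the integral in \eqref{taylor}. Fix $y$ with $Y\le y\ll X$, and put $B=X^{3\theta}$. We smooth the condition $\gamma m\ge y$ over an interval of length $X/B^2$. By \eqref{Knorm} and the Cauchy--Schwarz inequality, this costs $O(X^{1+\varepsilon}/B)$. Up to a factor $\log X$, we are left with
\[
\sum_b\mu(b)\sum_{m'}\Phi(vm'/X)K(vm';y),
\]
where $\Phi$ is supported in the support of $W$, and $\Phi^{(i)}\ll_iB^{2i}$.

By \eqref{imprim} and Proposition \ref{second}, the inner sum is $O(X^{1+\varepsilon}/b^2)$. So the terms with $b>B$ contribute $O(X^{1+\varepsilon}/B)$.

For $b\le B$, apply \eqref{poisson} with $r=R$ and $M=X/v$. The term $k=0$ is $O(M)$ times the mean value of $K^\square(vm';y)$ over $m'$. By Lemma \ref{squares}, it is $O(X^{31/32+\varepsilon})$. The terms with $|k|>vB^2X^\varepsilon$ are negligible, by the decay of $V_0$ and $\widehat\Phi$.

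For each remaining $k\ne0$, expand $\epsilon_n(\frac Rn)e^{2\pi ikc\bar n/R}$, as a function of $n$, in Dirichlet characters $\chi$ modulo $R$. This leads to the sums
\[
M\sum_n\frac{\lambda(n)\chi(n)G_k(n)}{n}\leg{d_1v}nf(n),\qquad f(x)=x^{-1/2}V_0\Bigl(\frac xy\Bigr)\widehat\Phi\Bigl(\frac{kM}{Rx}\Bigr).
\]
Replace $f(n)$ by $n^{-s}$. As in Lemma \ref{Zlemma}, the resulting series is a Dirichlet twist of $\CL(s,1)$, times an Euler product which is $O(\tau(k)^C)$ for $\Re s\ge1/4$. By the convexity bound, the series is $O((v|k|(1+|s|))^C)$ in that half-plane.

On the other hand, $x^if^{(i)}(x)\ll_iB^{O_i(1)}x^{-1/2}\min(1,x/M)$. Hence on $\Re s=1/4$, the Mellin transform of $f$ is $O_i(B^{O_i(1)}M^{-1/4}|s|^{-i})$ for every $i$. The terms with $k\neq0$ thus contribute $O(X^{3/4+\varepsilon}(vB)^C)$.

Since $v\le X^{7\theta}$, the proposition follows when $\theta$ is small enough.
\end{proof}

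\begin{cor}\label{sieve}
Let $h_1$ be a multiplicative function with $0\le h_1\le1$, and put
\[
\Pi(h_1)=\prod_{p\le X,\ p\nmid R}\Bigl(1-\frac{1-h_1(p)}p\Bigr).
\]
Then, uniformly in $h_1$,
\[
\sum_{m\in\CA}h_1(m)\fL(m)W(m/X)\ll X(\log X)^\rho\,\Pi(h_1).
\]
The same bound holds with $g(m)(\log X)^\rho$ in place of $\fL(m)$. If $\rho=0$ and $h_1(p)\ge1/4$ for all $p\nmid R$, the displayed sum is also $\gg X\,\Pi(h_1)$ for large $X$.
\end{cor}

\begin{proof}
Since $g(p)=1+O(1/p)$, the usual convolution argument gives
\[
\sum_{m\in\CA,\ e\mid m}g(m)W(m/X)=c\,\varpi(e)X+O(X^{3/4}),\qquad\varpi(e)=\prod_{p\mid e}\frac{g(p)}{p+g(p)},
\]
for square-free $e$ prime to $R$, with a constant $c>0$. Note that $\varpi(p)=1/p+O(1/p^2)$.

Let $z=X^{\theta'}$, where $\theta'>0$ is sufficiently small in terms of $\theta$. Let $\CQ$ be any set of primes $p\le z$ not dividing $R$. The fundamental lemma of the sieve \cite[Lemma 6.3]{IK} gives functions $\nu^\pm(m)=\sum_{e\mid m}\nu_e^\pm$, supported on square-free $e\le X^\theta$ and with $|\nu_e^\pm|\le1$. They bound the indicator function of the integers prime to $\CQ$ from above and below, and they satisfy
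\[
\sum_e\nu_e^\pm\varpi(e)\asymp\prod_{p\in\CQ}(1-1/p).
\]
Since $\fL(m)\ge0$, we may insert $\nu^\pm(m)$ in the sum over $m$ prime to $\CQ$. Proposition \ref{typeI} then replaces $\fL$ by $S_Y^\square$, at a cost of $O(X^{1-\theta})$. By Lemma \ref{squares}, we have $S_Y^\square(m)\ll g(m)(\log X)^\rho$, and $S_Y^\square(m)=2G_\CA\, g(m)+O(X^{-1/40})$ if $\rho=0$. As $\nu^+\ge0$, we conclude that
\[
\sum_{m\in\CA,\ m\text{ prime to }\CQ}\fL(m)W(m/X)\ll X(\log X)^\rho\prod_{p\in\CQ}(1-1/p),
\]
with a matching lower bound if $\rho=0$.

Now choose $\CQ$ at random, including each $p$ independently with probability $1-h_1(p)$, and take expectations. This proves the assertions with $h_1(p)$ replaced by $1$ for $p>z$. That replacement increases $h_1$, and changes $\Pi(h_1)$ by a bounded factor. If all $h_1(p)\ge1/4$, it also changes $h_1(m)$ by a bounded factor, because $m$ has $O(1)$ prime factors above $z$. The proof with $g(m)$ in place of $\fL(m)$ is the same.
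\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmZero}]
The Chebotarev density theorem gives $\Pi(h_E)\asymp(\log X)^{\kappa_E-1}$. Apply Corollary \ref{sieve} with $h_1=h_E$ to each class with $\rho=0$. The theorem follows from Lemma \ref{local} on summing over dyadic ranges.
\end{proof}

\section{Asymptotic formula}

Fix a Galois number field unramified at the primes not dividing $R$. Fix also a class function on its Galois group, with values in $[0,1]$ and mean $\kappa>0$. Let $h(q)$ be its value at the Frobenius class of $q\nmid R$, and extend $h$ multiplicatively to square-free integers prime to $R$. The function $h_E$ is an example.

\begin{thm}\label{ThmWeighted}
For every class with $\rho=1$, we have
\[
\sum_{m\in\CA}h(m)L'(E^{(d_1m)},1)W\Bigl(\frac mX\Bigr)=2G_\CA\log X\sum_{m\in\CA}h(m)g(m)W\Bigl(\frac mX\Bigr)+O\bigl(X(\log X)^{\kappa-\kappa^2/11}\bigr).
\]
\end{thm}

For the proof we put
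\[
\delta=\kappa/10,\qquad P_1=\exp\bigl((\log X)^\delta\bigr),\qquad P_2=\exp\bigl((\log X)^{2\delta}\bigr),\qquad Y=(\log X)^{200}.
\]
Let $\CP$ be the set of primes in $(P_1,P_2]$, and let $\CA^*$ be the set of $m\in\CA$ having a prime factor in $\CP$. Given $P_1\le L\le P_2$, a residue $c$ modulo $R$ and $u\in\BR$, define
\begin{equation}\label{alpha}
\alpha_l=\begin{cases}h(l)l^{-iu}&\text{if $l\in\CP\cap(L,2L]$ and $l\equiv c\bmod R$;}\\0&\text{otherwise,}\end{cases}
\qquad A(n)=\sum_l\alpha_l\leg ln .
\end{equation}

\begin{lem}\label{Alemma}
Let $1\le b\le X$ be prime to $R$, and let $n_0$ denote a square-free integer prime to $R$.
\begin{enumerate}
\item For fixed $B_1,B_2>0$ and $1<n_0\le(\log X)^{B_1}$, we have $A(n_0b^2)\ll(1+|u|)L(\log X)^{-B_2}$.
\item For $N\ge1$, we have $\sum_{n_0\le N}|A(n_0b^2)|\ll NL(N^{-1/3}+L^{-1/3})$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the condition $l\nmid b$ removes only $O(\log X)$ primes. The function $h(l)1_{l\equiv c}$ is a class function of the Frobenius at $l$ in a fixed number field, which is unramified outside $R$. By Artin's induction theorem, its sum against $(\frac l{n_0})$ over $l\le x$ is, up to $O(\sqrt x)$, a fixed linear combination of sums of Hecke characters over prime ideals of subfields. These characters are ramified above $n_0$, and so are non-trivial. Their conductors have norm at most a fixed power of $\log L$. Assertion (1) now follows from the Siegel--Walfisz theorem for number fields \cite{Gol} and partial summation.

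Assertion (2) follows from \cite[Lemma 15]{FK}. That lemma states that a bilinear form in the Jacobi symbol, with bounded coefficients supported on odd square-free integers up to $N$ and $L$, is $O(NL(N^{-1/2+\varepsilon}+L^{-1/2+\varepsilon}))$.
\end{proof}

\begin{prop}\label{typeII}
Let $\Phi$ be a fixed smooth function with compact support in $(0,\infty)$.
\begin{enumerate}
\item If $n\le Y^2$ is not a square, then
\[
\sum_{m\in\CA^*}h(m)\Phi(m/X)\leg mn\ll X(\log X)^{-1000}.
\]
\item If $Y\le y\le X/P_2^4$, then
\[
\sum_{m\in\CA^*}h(m)\Phi(m/X)K(m;y)\ll X(\log X)^{-10}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $f(m)$ stand for $(\frac mn)$ or $K(m;y)$, and let $\omega_\CP(m)$ count the prime factors of $m$ in $\CP$. Ramar\'e's identity, as used in \cite{MR}, writes our sum as
\[
\sum_{l\in\CP}\ \sum_{\substack{m'\text{ square-free}\\ lm'\equiv a\bmod R,\ l\nmid m'}}\frac{h(l)h(m')}{1+\omega_\CP(m')}\,\Phi\Bigl(\frac{lm'}X\Bigr)f(lm').
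\]
Only $O(X/P_1)$ integers $m\ll X$ are divisible by the square of a prime in $\CP$. By the Cauchy--Schwarz inequality and \eqref{Knorm}, we may therefore drop the condition $l\nmid m'$, at a cost of $O(X(\log X)^2P_1^{-1/2})$.

Next split $l$ into $O(\log X)$ dyadic ranges and residue classes modulo $R$, and separate the variables in $\Phi$ by Mellin inversion. It remains to bound
\[
\Sigma=\sum_{1\le m'\ll M}\Bigl|\sum_l\alpha_lf(lm')\Bigr|,\qquad M=X/L,
\]
with $\alpha_l$ as in \eqref{alpha}. Powers of $1+|u|$ are harmless, because the Mellin transform of $\Phi$ decays rapidly.

In case (1) we have $\Sigma\ll M|A(n)|$, and Lemma \ref{Alemma}(1) finishes the proof.

In case (2), the function $F(s)=H(s)y^s$ is a bounded multiple of a function of type $(y,0)$, and $K(m;y)=P_F(d_1m)$. The Cauchy--Schwarz inequality and Lemma \ref{meansquare} give
\begin{equation}\label{dispersion}
\Sigma^2\ll M\sum_{l_1,l_2}\alpha_{l_1}\overline{\alpha_{l_2}}\,\bigl(M\Delta(d_1l_1,d_1l_2)+\CE(d_1l_1,d_1l_2)\bigr).
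\end{equation}

To estimate $\CE$, take $\sigma=1/\log X$. For $l\le 2L$, Proposition \ref{second} and \eqref{imprim} give
\[
\sum_{0<|k|\le N}\tau(b(k))^C|\CL(\sigma+it,kd_1l)|^2\ll NL(\log3NL)^2(1+|t|)^{10}.
\]
With Lemma \ref{Zlemma}(1), this shows that $\CE\ll yL(\log X)^C$. The terms $\CE$ therefore contribute
\[
O\bigl(MyL^3(\log X)^C\bigr)=O\bigl(X^2P_2^{-2}(\log X)^C\bigr)
\]
to \eqref{dispersion}.

The remaining contribution to \eqref{dispersion} is
\[
M^2\sum_{n_1n_2=\square}\frac{\lambda(n_1)\lambda(n_2)}{\sqrt{n_1n_2}}\,\frac{\varphi(n_1n_2)}{n_1n_2}\,V_0\Bigl(\frac{n_1}y\Bigr)V_0\Bigl(\frac{n_2}y\Bigr)A(n_1)\overline{A(n_2)} .
\]
Write $n_i=n_0b_i^2$ with $n_0$ square-free. The terms with $n_0=1$ add up to $M^2$ times the mean value over $m'$ of $|\sum_l\alpha_lK^\square(lm';y)|^2$. By Lemma \ref{squares}, this is $O(M^2L^2y^{-1/4})=O(X^2(\log X)^{-50})$.

Among the terms with $n_0>1$, those with $n_1$ or $n_2$ above $X^2$ are negligible. In the others we bound $A(n_2)$ by $O(L)$, and obtain
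\[
\ll M^2L(\log X)^C\max_{b\le X}\sum_{1<n_0\le X^2}\frac{\tau(n_0)^2}{n_0}\,|A(n_0b^2)| .
\]
By Lemma \ref{Alemma}(2) and the Cauchy--Schwarz inequality, the range $N<n_0\le2N$ contributes $O(L(\log X)^8(N^{-1/6}+L^{-1/6}))$ to the last sum. We use this for $N\ge(\log X)^{B_1}$, and Lemma \ref{Alemma}(1) for smaller $n_0$, with $B_1$ and $B_2$ large. Altogether $\Sigma^2\ll(1+|u|)X^2(\log X)^{-50}$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmWeighted}]
Define $h_1$ by $h_1(p)=0$ for $p\in\CP$ and $h_1(p)=h(p)$ otherwise. The Chebotarev density theorem gives $\Pi(h_1)\asymp(\log X)^{\kappa-1-\delta\kappa}$. By Corollary \ref{sieve}, the $m\in\CA\setminus\CA^*$ contribute $O(X(\log X)^{\kappa-\kappa^2/10})$ to each side of the asserted formula. We may thus restrict to $\CA^*$, and insert \eqref{taylor}.

By Lemma \ref{squares} and Corollary \ref{sieve}, the term $S_Y^\square$ produces the main term, with an error $O(X(\log X)^{\kappa-1}\log\log X)$.

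In $S_Y-S_Y^\square$, the terms with $n>Y^2$ are negligible. The others contribute $O(X/\log X)$, by Proposition \ref{typeII}(1) applied to $\Phi(x)=W(x)$ and $\Phi(x)=W(x)\log x$. With the same two functions, Proposition \ref{typeII}(2) shows that the range $Y\le y\le X/P_2^4$ of the integral contributes $O(X/\log X)$.

Finally, suppose that $X/P_2^4<y\le Q$. Both the weight $\log(Q/y)$ and the logarithmic length of this range are $O((\log X)^{2\delta})$. Since $h^2\le h$, the standard upper bound for multiplicative functions gives $\sum_{m\in\CA,\,m\ll X}h(m)^2\ll X(\log X)^{\kappa-1}$. By the Cauchy--Schwarz inequality and \eqref{Knorm}, this range contributes
\[
\ll(\log X)^{4\delta}\bigl(X(\log X)^{\kappa-1}\bigr)^{1/2}\bigl(X(\log X)^{1+\varepsilon}\bigr)^{1/2}\ll X(\log X)^{9\kappa/10+\varepsilon}.
\]
As $\kappa\le1$, this lies within the stated error term when $\varepsilon$ is small.
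\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmOne}]
Take $h=h_E$ and $\kappa=\kappa_E$, and put $h(p)g(p)=0$ for $p\mid R$. For a character $\chi$ modulo $R$, let $\kappa_\chi$ be the mean of $h(p)\chi(p)$ over the primes. Comparison with Artin $L$-functions shows that $\sum\mu^2(m)h(m)g(m)\chi(m)m^{-s}$ is $(s-1)^{-\kappa_\chi}$ times a function holomorphic for $\Re s\ge1$. Since $h(p)\ge1/4$ for $p\nmid R$, we have $\Re\kappa_\chi<\kappa$ unless $\chi$ is principal. Delange's Tauberian theorem \cite{Delange} therefore gives
\[
\sum_{m\in\CA,\ m\le X}h(m)g(m)\sim c_0X(\log X)^{\kappa-1},\qquad
c_0=\frac1{\varphi(R)\Gamma(\kappa)}\prod_p\Bigl(1+\frac{h(p)g(p)}p\Bigr)\Bigl(1-\frac1p\Bigr)^\kappa>0 .
\]

Now take a class with $\rho=1$. Theorem \ref{ThmWeighted} and partial summation give
\[
\sum_{m\in\CA}h(m)\fL(m)W(m/X)\sim2c_0G_\CA X(\log X)^\kappa\int_0^\infty W(x)\,dx .
\]
Since $\fL(m)\ge0$, we may approximate the function $\sqrt x\,1_{(1/2,1]}(x)$ from above and below by smooth $W$. Summing over dyadic ranges, we obtain
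\[
\sum_{m\in\CA,\ m\le X}\sqrt m\,h(m)\fL(m)\sim\tfrac43c_0G_\CA X^{3/2}(\log X)^\kappa .
\]
A twist has analytic rank one exactly when $\rho=1$ and $\fL(m)\ne0$. So Lemma \ref{local} proves the theorem, with
\begin{equation}\label{constant}
C_E=\frac{4c_0}3\sum_{\text{classes with }\rho=1}\frac{b_\CA\,G_\CA}{|d_1|^{3/2}} .
\end{equation}
The sum is non-empty by Lemma \ref{local}(1), and each of its terms is positive.
\end{proof}

\end{document}
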